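\documentclass[10pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ptl}{\partial}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\la}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\te}{\theta}
\newcommand{\vp}{\varphi}
\newcommand{\leaves}{\mathcal{L}}
\newcommand{\act}{\mathcal{A}}
\newcommand{\escpr}[1]{\langle#1\rangle}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\intt}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
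\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A Hopf theorem and Wente tori in $\hh^1$]{A Hopf theorem and Wente tori
for $C^1$ surfaces with constant mean curvature in the Heisenberg group $\hh^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subset\rr^2$ be a convex body of class $C^2_+$. We prove that a compact
connected $C^1$ surface immersed in $\hh^1$ with constant sub-Finsler $K$-mean
curvature is either a Pansu-Wulff shape or a $C^{1,1}$ surface of positive genus
whose singular set is a finite graph without endpoints. In particular, the
Pansu-Wulff shapes are the only $C^1$ spheres with constant mean curvature. The
second case never occurs for surfaces of class $C^2$. We show that it does occur
for the sub-Riemannian area, by constructing infinitely many immersed tori of
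class $C^{1,1}$ with constant mean curvature.
\end{abstract}

\subjclass[2020]{53C17, 53A10, 49Q10}
\keywords{Constant mean curvature; Heisenberg group; sub-Finsler perimeter;
Hopf theorem; Wente tori; singular set}

\maketitle

\section{Introduction}

This paper is devoted to the compact surfaces of class $C^1$ with constant mean
curvature in the first Heisenberg group $\hh^1$. We work with the sub-Finsler
structure defined by a convex body $K\subset\rr^2$, not necessarily symmetric,
such that $0\in\intt(K)$ and $\ptl K$ is a $C^2$ curve with positive curvature.
The sub-Riemannian structure corresponds to the unit disk $D$, and our two main
theorems are new in that case.

The $K$-area of an oriented $C^1$ surface $S$ is
\[
A_K(S)=\int_S\|N_h\|_{K,*}\,dS,
\]
where $N_h$ is the horizontal part of the Riemannian unit normal $N$. The surface
has constant $K$-mean curvature $H$ when it is locally a critical point of
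$A_K-H\cdot\text{volume}$, see Definition~\ref{def:cmc}. This condition is
imposed at all points, including those of the singular set $S_0=\{N_h=0\}$. For a
compact surface one can normalize $H=1$. By the regularity theorem of Giovannardi
and Ritor\'e \cite{GR}, the set $S\smallsetminus S_0$ is then foliated by
horizontal lifts of translates of $\ptl K$. The lifts that leave a fixed point
meet again after one turn and sweep out a sphere, the Pansu-Wulff shape of
\cite{PR}. For $K=D$ it is Pansu's sphere \cite{Pansu}. The question we address
is whether there are other compact examples.

Our first main result is Theorem~\ref{th:main}. It states that a compact
connected $C^1$ immersed surface with constant $K$-mean curvature which is not a
Pansu-Wulff shape is of class $C^{1,1}$, and that its singular set is a finite
graph whose vertices have degrees $k_j\ge3$, related to the genus $g$ by
\begin{equation}
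\label{eq:*}\tag{*}
\sum_j(k_j-2)=4(g-1).
\end{equation}
Hence \emph{every immersed $C^1$ sphere with constant $K$-mean curvature is a
Pansu-Wulff shape}. This is the analogue of Hopf's theorem \cite{Hopf}. In
Corollaries~\ref{cor:vertical} and~\ref{cor:C2} the hypothesis on the genus is
removed for boundaries of vertically convex sets and for immersed surfaces of
class $C^2$.

Our second main result, Theorem~\ref{th:tori}, shows that it cannot be removed in
general: \emph{the sub-Riemannian Heisenberg group contains infinitely many
immersed tori of class $C^{1,1}$ with constant mean curvature one}. They play the
role of Wente's tori \cite{Wente}. They also show that the $C^{1,1}$ regularity
in Theorem~\ref{th:main} is optimal. Moreover, by Proposition~\ref{prop:lattice},
every $C^1$ torus with constant sub-Riemannian mean curvature comes from a doubly
periodic solution of the semi-discrete modified Korteweg-de Vries equation
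\begin{equation}
\label{eq:**}\tag{**}
2V_j'=(1+V_j^2)(V_{j+1}-V_{j-1}),\qquad j\in\zz.
\end{equation}
This equation takes the place of the sinh-Gordon equation of the Euclidean theory
\cite{PS}.

The key to Theorem~\ref{th:main} is Lemma~\ref{lem:full}: if a single
characteristic curve makes a whole turn around $\ptl K$, then the surface is a
Pansu-Wulff shape. To prove it we regard the stream function of the mean
curvature equation as a subsolution of a Hamilton-Jacobi equation, calibrated by
the characteristic curves as in weak KAM theory, and we play the two ends of the
curve against each other. The tori come from periodic travelling waves of
\eqref{eq:**} of small amplitude. We solve their period problem by perturbing
elastic curves under pressure that are close to Euler's figure eight.

For $K=D$ and surfaces of class $C^2$ the problem is completely understood.
Cheng, Hwang, Malchiodi and Yang \cite{CHMY1} described the singular set and
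proved that the genus is at most one. Ritor\'e and Rosales remarked that one
might expect immersed tori as in Euclidean space, and then proved that Pansu's
spheres are the only compact connected $C^2$ immersed critical points
\cite[Theorem~6.10]{RR}. A Hopf theorem for $C^2$ spheres in sub-Riemannian space
forms is due to Hurtado and Rosales \cite{HR}, and the one for the Riemannian
Heisenberg group to Abresch and Rosenberg \cite{AR}. For symmetric norms,
Franceschi, Monti, Righini and Sigalotti \cite{FMRS} determined the isoperimetric
sets of class $C^2$, by showing that the singular curves of a complete $C^2$
critical surface are lines or lifts of simple closed curves. The last step of our
proof of Corollary~\ref{cor:C2} follows the same idea.

The $C^2$ hypothesis is restrictive, since even area-minimizing surfaces may fail
to satisfy it \cite{Ritore,NR}. The regular part of a $C^1$ critical surface was
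studied in \cite{CHY,GaR,GR}. For the singular part, the closest work is
\cite{CHMY2}, where it is shown for $K=D$ that $S_0$ is locally path-connected,
has measure zero, and is a $C^1$ curve satisfying an equal-angle condition near
its nondegenerate points. The authors of \cite{CHMY2} also ask about the genus of
closed $C^1$ surfaces with bounded mean curvature. A proof of Pansu's
isoperimetric conjecture has recently been announced in \cite{CKL}. That result
concerns minimizers, whereas we make no minimality or stability assumption.

Two questions are left open here. We do not know whether a compact $C^1$ surface
of positive genus with constant mean curvature can be embedded, nor whether there
are immersed examples of genus at least two.

The paper is arranged as follows. Section~\ref{sc:prelim} fixes the notation,
describes the regular set of a compact surface and introduces the potential used
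near singular points. Theorem~\ref{th:main} and its corollaries are proved in
Section~\ref{sc:hopf}. The correspondence with equation \eqref{eq:**} is
established in Section~\ref{sc:lattice}, and the tori are constructed in
Section~\ref{sc:tori}.

\section{Preliminaries}
\label{sc:prelim}

\subsection{The Heisenberg group}
We identify $\rr^2$ with $\cc$, and write $z=x+iy$ and
$z\times w=\escpr{iz,w}=\operatorname{Im}(\bar zw)$. The group $\hh^1$ is
$\cc\times\rr$ with the product $(z,t)*(w,s)=(z+w,t+s-z\times w)$. We use the
Riemannian metric for which the left-invariant fields
\[
X=\ptl_x+y\,\ptl_t,\qquad Y=\ptl_y-x\,\ptl_t,\qquad T=\ptl_t
\]
are orthonormal. The horizontal vectors are those in the kernel of
$\omega=dt+z\times dz$, and we identify $aX+bY$ with $a+ib$. A planar curve has a
horizontal lift, unique up to vertical translations, given by $t'=-z\times z'$.
In particular, the projection of a closed horizontal curve encloses zero signed
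area.

\subsection{Sub-Finsler norms}
Throughout the paper $K$ is a convex body with $0\in\intt(K)$ of class $C^2_+$,
that is, $\ptl K$ is $C^2$ and has positive curvature. The dual norm
$h=\|\cdot\|_{K,*}$ is the support function of $K$. It is $C^2$ away from the
origin, and $\pi_K(v)=\nabla h(v)$ is the point of $\ptl K$ with outer normal
$v/|v|$, see \cite[\S2.3]{PR}. We parameterize $\ptl K$ by the $C^1$ curve
\[
\ga(\te)=\pi_K(e^{i\te}),\qquad \ga'(\te)=\varrho(\te)\,ie^{i\te},
\]
where $\varrho>0$ is the radius of curvature. We fix a primitive $\Lambda$ of the
positive function $\tfrac12\ga\times\ga'$. Then
$\Lambda(\te+2\pi)-\Lambda(\te)$ is the area of $K$.

\subsection{Immersed surfaces with constant mean curvature}
Let $S$ be an oriented surface of class $C^1$, without boundary, immersed in
$\hh^1$, with unit normal $N$. On the regular set $S\smallsetminus S_0$ we put
\[
\nu_h=N_h/|N_h|=e^{i\te},\qquad Z=i\nu_h.
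\]
The field $Z$ is horizontal and tangent to $S$. Its integral curves are the
characteristic curves, and the maximal ones will be called \emph{leaves}. A
singular point is a \emph{source} if $N=T$ there, and a \emph{sink} if $N=-T$.
Near a singular point $S$ is a graph $t=u(z)$. Since $z\times dz$ is not exact on
any open set, the regular set is dense.

\begin{definition}
\label{def:cmc}
The surface $S$ has \emph{constant $K$-mean curvature $H$} if each of its points
has a neighborhood embedded as $\ptl E\cap B$, where $B\subset\hh^1$ is open and
bounded and $N$ points out of $E$, with the following property. Along the flow of
any smooth vector field with compact support in $B$, the right derivative at time
zero of $A_K(\ptl E\cap B)-H|E\cap B|$ is nonnegative.
\end{definition}

Critical points in the usual two-sided sense satisfy this condition. The
one-sided form, which is the one used in \cite{CHMY2}, avoids any assumption on
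the size of $S_0$. The two notions agree on the regular set, where the functional
is differentiable. There we use the following result.

\begin{theorem}[{\cite[Corollary~3.6 and Proposition~4.1]{GR}}]
\label{th:GR}
If a $C^1$ surface has constant $K$-mean curvature $H$, then its characteristic
curves are $C^2$ and satisfy $\escpr{\tfrac{d}{ds}\pi_K(\nu_h),Z}=H$, where $s$
is the arc length.
\end{theorem}

The equation says that $\varrho(\te)\,d\te/ds=H$. If $S$ is compact, a point
where $|z|$ is maximal is regular, and the characteristic curve through it cannot
be a straight segment. So $H\ne0$. Replacing $(N,K,H)$ by $(-N,-K,-H)$ if $H<0$,
and applying a dilation $(z,t)\mapsto(\la z,\la^2t)$, \emph{we assume from now on
that $H=1$}.

\subsection{Helices and Pansu-Wulff shapes}
Along a leaf, $\te$ is strictly increasing and $z-\ga(\te)$ is constant. So every
leaf is an arc of a \emph{helix}
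\[
\te\mapsto\Phi(c,a,\te)=\big(c+\ga(\te),\ a-c\times\ga(\te)-2\Lambda(\te)\big),
\qquad c\in\cc,\ a\in\rr.
\]
We call $c$ its center. Given $p\in\hh^1$, for every $\vp$ there is one helix
passing through $p$ at $\te=\vp$. The union of the arcs $\vp\le\te\le\vp+2\pi$ of
these helices is a \emph{Pansu-Wulff shape}. It is an embedded sphere of class
$C^2$, see \cite{PR}.

Consider a $C^1$ family of helices $\Phi(c(\sg),a(\sg),\te)$. We have
$\ptl_\te\Phi=\ga'(\te)$ and $\ptl_\sg\Phi=c'+fT$, where
\begin{equation}
\label{eq:f}
f(\sg,\te)=a'+c\times c'+2\ga(\te)\times c',\qquad
\ptl_\te f=2\ga'\times c'=-2\varrho\,\escpr{e^{i\te},c'}.
\end{equation}
The function $f$ is the vertical component of a Jacobi field, a tool introduced
for this problem in \cite{RR}. Where $f>0$ the family is an immersion, and its
unit normal with $\nu_h=e^{i\te}$ is
\begin{equation}
\label{eq:N}
N=\frac{fe^{i\te}-\escpr{e^{i\te},c'}\,T}
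{\big(f^2+\escpr{e^{i\te},c'}^2\big)^{1/2}}.
\end{equation}
Finally, with $z(\sg,\te)=c(\sg)+\ga(\te)$, a direct computation gives
\begin{equation}
\label{eq:Psi}
\big(\ga(\te)-\tfrac12z\big)\times dz=d\Psi,\qquad
\Psi(\sg,\te)=\Lambda(\te)+\tfrac12\ga(\te)\times c(\sg)
-\tfrac12\int^\sg c\times c'.
\end{equation}

\subsection{The regular set of a compact surface}

\begin{lemma}
\label{lem:leaves}
Let $S$ be compact, of class $C^1$, with constant $K$-mean curvature $1$.
\begin{enumerate}
\item Around any leaf, $S\smallsetminus S_0$ has $C^1$ coordinates $(\sg,\te)$ in
which the immersion is a $C^1$ family of helices with $f>0$ and $c'\ne0$.
\item Each leaf corresponds to a bounded interval $(\te^-,\te^+)$, whose
endpoints are zeros of $f$ and depend continuously on $\sg$. The leaf starts at a
source, ends at a sink, and contains exactly one zero of $\ptl_\te f$.
\item Each leaf is of one of two types. Either it is \emph{full}:
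$\te^+-\te^-=2\pi$ and $c'$ is parallel to $\ga'(\te^-)$. Or it is \emph{short}:
$\te^+-\te^-<2\pi$, $\ptl_\te f\ne0$ at both endpoints, and
\begin{equation}
\label{eq:chord}
c'\ \text{is parallel to}\ \ga(\te^+)-\ga(\te^-).
\end{equation}
\item The space of leaves $\leaves$ is a finite union of circles, and
$S\smallsetminus S_0$ is homeomorphic to $\leaves\times(0,1)$. Adding the
endpoints of the leaves gives a continuous surjective map from
$\widehat S=\leaves\times[0,1]$ to $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near a regular point, after rotating the horizontal coordinates, $S$ is
parameterized by $(x,t)\mapsto(x,u,t-xu)$ with $u=u(x,t)$ of class $C^1$. Its
horizontal curves are the solutions of $dt/dx=2u$. Hence the leaves are the
orbits of a local $C^1$ flow. Let $q$ be the image of $p$ under this flow after a
small fixed time, in the direction of $Z$. Then
\[
\ga(\te(q))-\ga(\te(p))=z(q)-z(p),
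\]
and the right side is a $C^1$ function of $p$. The map
$(\te_0,\te_1)\mapsto\ga(\te_1)-\ga(\te_0)$ is a local $C^1$ diffeomorphism where
$0<\te_1-\te_0<\pi$. So the continuous function $\te$ is $C^1$, and the same
holds for $c$ and $a$. (For $K=D$ this is proved in \cite{CHY}.) If $\sg$ is a
transverse coordinate, carried along the leaf by holonomy, then $(\sg,\te)$ are
coordinates. As the tangent plane is not horizontal we have $f\ne0$, and we
orient $\sg$ so that $f>0$.

The height $t$ is unbounded on each half of a helix, so $(\te^-,\te^+)$ is
bounded. The leaf has finite length and so has two endpoints in $S$. They are
singular by maximality, and \eqref{eq:N} gives $f(\sg,\te^\pm)=0$. Thus
$f(\sg,\cdot)$ is not constant and $c'\ne0$.

By \eqref{eq:f}, $f(\sg,\cdot)$ is the restriction to $\ptl K$ of a nonconstant
affine function, which vanishes on a line parallel to $c'$. This line meets $K$
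and depends continuously on $\sg$. It is either tangent to $\ptl K$ or cuts it
transversally at two points. This gives (3) and the continuity of $\te^\pm$. In
both cases $\ptl_\te f$ vanishes once in $(\te^-,\te^+)$, and passes from
positive to negative values. By \eqref{eq:N} the same is true of $\escpr{N,T}$,
which proves (2).

The compact set $\{\escpr{N,T}=0\}$ meets every leaf once, and is locally the
graph of a continuous function $\te(\sg)$. It is therefore a finite union of
circles, which we identify with $\leaves$. We parameterize each leaf affinely in
$\te$ over $(0,1)$. The speeds of these curves are uniformly bounded, so the
parameterization extends continuously to $\widehat S$. Its image is compact and
contains the dense set $S\smallsetminus S_0$.
\end{proof}

\subsection{A potential near the singular set}
The \emph{action} of a planar $C^1$ curve $\alpha$ is
\[
\act(\alpha)=\int\big(h(-i\alpha')-\tfrac12\,\alpha\times\alpha'\big).
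\]
For $\xi\in K$ and $v\ne0$ we have $\xi\times v=\escpr{\xi,-iv}\le h(-iv)$. When
$\xi=\ga(\te)$, equality holds if and only if $v$ is a positive multiple of
$ie^{i\te}$. In particular, by \eqref{eq:Psi}, the action of an arc
$\te\mapsto c(\sg)+\ga(\te)$ is the increment of $\Psi$ along it.

\begin{lemma}
\label{lem:potential}
Let $p$ be a singular point of a $C^1$ surface with constant $K$-mean curvature
$1$. Write a small neighborhood of $p$ as a graph over a disk $U\subset\cc$.
There is a Lipschitz function $\psi$ on $U$ such that
\begin{equation}
\label{eq:dpsi}
d\psi=\big(\ga(\te)-\tfrac12z\big)\times dz
\end{equation}
on the projection of the regular set, and
\begin{equation}
\label{eq:sub}
\psi(\alpha(1))-\psi(\alpha(0))\le\act(\alpha)
\end{equation}
for every $C^1$ curve $\alpha:[0,1]\to U$. If $\alpha'\neq0$ and equality holds,
then $\alpha'$ is a positive multiple of $Z$ whenever the point over $\alpha$ is
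regular.
\end{lemma}

\begin{proof}
The $K$-area of the graph $t=u(z)$ is $\int_Uh(G)$, where $G=\mp(\nabla u+iz)$
and the upper sign corresponds to a source. The variations $u\pm s\phi$, with
$\phi\in C_0^\infty(U)$, give
\[
\int_U\phi\le\int_{\{G=0\}}h(-\nabla\phi)
-\int_{\{G\ne0\}}\escpr{\pi_K(G),\nabla\phi}.
\]
The right side is a continuous sublinear functional on $L^1(U,\rr^2)$, evaluated
at $\nabla\phi$. By the Hahn-Banach theorem there is a measurable field
$\xi:U\to K$, equal to $\pi_K(G)=\ga(\te)$ on $\{G\ne0\}$, such that
$\int\phi=-\int\escpr{\xi,\nabla\phi}$ for all $\phi$. Thus $\divv\xi=1$, and the
bounded form $(\xi-\tfrac12z)\times dz$ is closed. Let $\psi$ be a primitive.
Almost everywhere we have $d\psi(v)\le h(-iv)-\tfrac12z\times v$ for all $v$, and
\eqref{eq:sub} follows by mollification.

If equality holds in \eqref{eq:sub}, it holds on every subarc. Differentiating at
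a regular point we get $\ga(\te)\times\alpha'=h(-i\alpha')$, which gives the last
assertion.
\end{proof}

\section{Spheres with constant mean curvature are Pansu-Wulff shapes}
\label{sc:hopf}

In this section we obtain the structure of compact surfaces. The two types of
leaves are treated separately, in Lemmas~\ref{lem:full} and~\ref{lem:short}.

\begin{theorem}
\label{th:main}
Let $K$ be a convex body of class $C^2_+$ with $0\in\intt(K)$. Let $S$ be a
compact, connected, oriented surface of class $C^1$ immersed in $\hh^1$ with
constant $K$-mean curvature $1$. Then one of the following holds.
\begin{enumerate}
\item[(i)] The immersion is an embedding onto a Pansu-Wulff shape.
\item[(ii)] $S$ is of class $C^{1,1}$, and $S_0$ is the disjoint union of
finitely many closed $C^2$ curves and a finite graph, possibly empty, with $C^2$
edges and vertices of degrees $k_j\ge3$. The genus $g$ of $S$ satisfies
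$\sum_j(k_j-2)=4(g-1)$.
\end{enumerate}
In particular, if $S$ is homeomorphic to a sphere then it is a Pansu-Wulff shape.
\end{theorem}

\begin{proof}
If some leaf is full, then (i) holds by Lemma~\ref{lem:full}. Otherwise
Lemma~\ref{lem:short} and the compactness of $S_0$ give the regularity of $S$ and
the description of $S_0$. By Lemma~\ref{lem:leaves}(4), $S$ is obtained by
attaching finitely many closed annuli to $S_0$ along their boundaries. Hence
\[
2-2g=\chi(S)=\chi(S_0)=\sum_j\big(1-\tfrac12k_j\big).\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:full}
Let $S$ be as in Theorem~\ref{th:main}. If $S$ has a full leaf, then it is
embedded onto a Pansu-Wulff shape.
\end{lemma}

\begin{proof}
Let the full leaf be defined on $(\te_0,\te_0+2\pi)$. After a left translation,
both its endpoints project to $z=0$. Its center is then $-\ga(\te_0)$, and $c'$
is a nonzero multiple of $\ga'(\te_0)$. Since $\ga\times\ga'>0$, the nearby
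leaves can be labelled by a parameter $\vp$, close to $\te_0$, so that their
centers are
\[
c(\vp)=-(1+r(\vp))\,\ga(\vp),\qquad r\in C^1,\quad r(\te_0)=r'(\te_0)=0.
\]
We write $z(\vp,\te)=c(\vp)+\ga(\te)$ and let $\Psi(\vp,\te)$ be as in
\eqref{eq:Psi}. Both are defined for all $\te\in\rr$. Put
\[
F(\vp)=\Psi(\vp,\vp)-\Psi(\te_0,\te_0)
=\Psi(\vp,\vp+2\pi)-\Psi(\te_0,\te_0+2\pi).
\]
As $\ga(\vp)\times c(\vp)=0$ and $c\times c'=2(1+r)^2\Lambda'$, we have
\begin{equation}
\label{eq:F'}
F'=-r(2+r)\,\Lambda'.
\end{equation}

\emph{Step 1: $|F|\le Cr^2$ near $\te_0$.} Let $\psi^-$ and $\psi^+$ be the
potentials of Lemma~\ref{lem:potential} at the source and at the sink of the full
leaf. They are defined on disks around $0$, and we normalize them by
$\psi^-(0)=\Psi(\te_0,\te_0)$ and $\psi^+(0)=\Psi(\te_0,\te_0+2\pi)$. Fix
$\delta\in(0,\pi)$ so small that the initial and final arcs of the leaf of
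parameter length $\delta$ lie in the corresponding graphs. Integrating
\eqref{eq:Psi} and \eqref{eq:dpsi}, first along the full leaf and then across the
leaves, we get for $\vp$ near $\te_0$
\begin{equation}
\label{eq:match}
\begin{split}
\psi^-(z(\vp,\vp+\delta))&=\Psi(\vp,\vp+\delta),\\
\psi^+(z(\vp,\vp+2\pi-\delta))&=\Psi(\vp,\vp+2\pi-\delta).
\end{split}
\end{equation}

Fix such a $\vp$. For $\te\in[\vp,\vp+\delta]$ let
\[
\alpha(\te)=z(\vp,\te)+W(\te),\qquad
W(\te)=r(\vp)\Big(1-\frac{\te-\vp}{\delta}\Big)\ga(\vp).
\]
This curve joins $0$ to $z(\vp,\vp+\delta)$. Since $h$ is $C^2$ away from the
origin, we may expand its action to first order in $W$, with an error $O(r^2)$
uniform in $\vp$. The integrand of the linear term is
\[
\big(\ga-\tfrac12z\big)\times W'+\tfrac12\ga'\times W
=\frac{d}{d\te}\Big[\big(\ga-\tfrac12z\big)\times W\Big].
\]
The bracket vanishes at $\te=\vp+\delta$, where $W=0$. It also vanishes at
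$\te=\vp$, where both factors are parallel to $\ga(\vp)$. Therefore
\[
\act(\alpha)=\Psi(\vp,\vp+\delta)-\Psi(\vp,\vp)+O(r^2),
\]
and \eqref{eq:sub} and \eqref{eq:match} give $F\le Cr^2$.

At the other end we modify in the same way the arc
$\te\in[\vp+2\pi-\delta,\vp+2\pi]$, keeping its initial point and moving its
final point to $0$. Now \eqref{eq:sub} for $\psi^+$ reads
\[
\Psi(\te_0,\te_0+2\pi)-\Psi(\vp,\vp+2\pi-\delta)
\le\Psi(\vp,\vp+2\pi)-\Psi(\vp,\vp+2\pi-\delta)+Cr^2,
\]
that is, $-F\le Cr^2$.

\emph{Step 2: $r$ and $F$ vanish near $\te_0$.} By \eqref{eq:F'} there is
$C_0>0$ with $|F'|\ge C_0|r|$ near $\te_0$. Take an interval $J$ around $\te_0$
on which this inequality and Step~1 hold, and on which
$|r'|\le\kappa$ for some $0<\kappa<C_0/(2C)$. Suppose that $r(\vp_1)\ne0$ for
some $\vp_1\in J$. Let $\vp_2$ be the zero of $r$ between $\te_0$ and $\vp_1$
that is closest to $\vp_1$. Then $F(\vp_2)=0$ by Step~1, and $F'$ has constant
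sign on the interval $J'$ with endpoints $\vp_1,\vp_2$. Hence
\[
C\,r(\vp_1)^2\ge|F(\vp_1)|\ge C_0\int_{J'}|r|
\ge\frac{C_0}{\kappa}\int_{J'}|rr'|\ge\frac{C_0}{2\kappa}\,r(\vp_1)^2,
\]
a contradiction. So $r=F=0$ on $J$, and $z(\vp,\te)=\ga(\te)-\ga(\vp)$.

\emph{Step 3: the nearby leaves are full.} Now $c'=-\ga'(\vp)$, so $\ptl_\te f$
vanishes exactly when $\te-\vp\in\pi\zz$. By Lemma~\ref{lem:leaves} we have
$\te^-(\vp)\ge\vp$, with equality if and only if the leaf is full. Shrinking $J$,
we may assume for $\vp\in J$ that $\te^-(\vp)<\vp+\delta$, and that the arc
$\te^-(\vp)\le\te\le\vp+\delta$ of the leaf lies in the graph around the source.

Suppose that the open set $J_1=\{\vp\in J:\te^-(\vp)>\vp\}$ is not empty. Since
$F=0$, \eqref{eq:match} shows that equality holds in \eqref{eq:sub} for $\psi^-$
along the whole arc $z(\vp,\te)$, $\vp\le\te\le\vp+\delta$. The map $z$ is a
local diffeomorphism on $\{\vp\in J_1,\ \vp<\te<\te^-(\vp)\}$, and regular points
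are dense. So this set contains some $(\vp,\te_1)$ such that the point of the
graph over $z(\vp,\te_1)$ is regular. By Lemma~\ref{lem:potential} we have
$\nu_h=e^{i\te_1}$ at this point. The leaf through it therefore has center
$c(\vp)$, and its projection runs forward along $z(\vp,\cdot)$. This leaf cannot
end inside the graph, which contains no sinks. Hence it passes through the point
over $z(\vp,\te^-(\vp))$. That point is singular, a contradiction.

\emph{Step 4: conclusion.} The set of full leaves is open in $\leaves$ by Step~3,
and it is closed by the continuity of $\te^\pm$. So it contains a circle
$\leaves_0$. For $\vp\in J$, the initial points of the leaves describe a $C^1$
curve in $\hh^1$. This curve lies on the axis $z=0$, and it is horizontal because
$f(\vp,\vp)=0$. So it is constant. The same applies to the final points. As the
immersion is locally injective, all leaves in $\leaves_0$ have the same source
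$p\in S$ and the same sink $p'\in S$.

The map $\te^-:\leaves_0\to\rr/2\pi\zz$ coincides locally with the parameter
$\vp$. It is thus a local homeomorphism, and so it is onto. It is injective since
two leaves that leave $p$ in the same direction coincide in the graph around $p$.
The leaves in $\leaves_0$, together with $p$ and $p'$, form a topological sphere
in $S$. By invariance of domain and connectedness, this sphere is all of $S$. The
immersion maps it onto a Pansu-Wulff shape, covering each generating arc exactly
once.
\end{proof}

\begin{lemma}
\label{lem:short}
Let $S$ be as in Theorem~\ref{th:main} and assume that all leaves are short. Then
every singular point $p$ is an endpoint of a finite number $k\ge2$ of leaves.
Their horizontal normals at $p$ are distinct, and we list them in cyclic order as
$e^{i\te_1},\dots,e^{i\te_k}$. Near $p$, the set $S_0$ consists of $k$ regular
$C^2$ arcs issuing from $p$, with tangent lines at $p$ parallel to
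\begin{equation}
\label{eq:mirror}
\ga(\te_j)-\ga(\te_{j+1}),\qquad j\in\zz/k\zz.
\end{equation}
If $k=2$ these arcs form a single $C^2$ curve. The functions $\te^\pm(\sg)$ are
piecewise $C^1$, and they are $C^1$ if $k=2$ at all singular points. The surface
$S$ is of class $C^{1,1}$.
\end{lemma}

\begin{proof}
Let $p$ be a source, $z_0$ its projection and $\psi$ the potential at $p$. For
sinks the proof is the same, following the leaves backwards and replacing maxima
by minima.

Consider a leaf starting at $p$, and its coordinates $(\sg,\te)$. At the initial
point the Jacobian $c'\times\ga'=-\tfrac12\ptl_\te f$ of $z(\sg,\te)$ is not
zero. So $z$ maps a small rectangle around this point, on which $\ptl_\te f>0$,
diffeomorphically onto a neighborhood of $z_0$. In particular, the nearby leaves
do not start at $p$. By Lemma~\ref{lem:leaves}(4), the number $k$ of leaves
starting at $p$ is finite and at least one. Their initial directions are
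distinct, as in Step~4 above.

By means of the $j$-th rectangle we regard $\te$, $f$ and $\Psi$ as functions
$\te_j$, $f_j$ and $\psi_j$ of $z$ near $z_0$. We add a constant so that
$\psi_j(z_0)=\psi(z_0)$. By \eqref{eq:Psi},
\[
d\psi_j=\big(\ga(\te_j)-\tfrac12z\big)\times dz,
\]
so $\psi_j$ is $C^2$. The set $U_j=\{f_j>0\}$ is connected and has $z_0$ in its
closure. It is the projection of a set of regular points, on which $\te=\te_j$.
Hence $\psi=\psi_j$ on $U_j$. By the compactness of $\widehat S$, every regular
point close to $p$ projects into some $U_j$.

We claim that near $z_0$
\begin{equation}
\label{eq:max}
\psi=\max\{\psi_1,\dots,\psi_k\}.
\end{equation}
Indeed, from a point $z$ close to $z_0$ we move forward along the line
$\sg=\text{const}$ of the $j$-th rectangle until we reach a point $z_1\in U_j$.
By \eqref{eq:sub},
\[
\psi(z_1)-\psi(z)\le\psi_j(z_1)-\psi_j(z),
\]
so $\psi(z)\ge\psi_j(z)$. Equality holds for some $j$ on the dense set of
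projections of regular points, and \eqref{eq:max} follows.

Near $z_0$ the differentials $d\psi_j$ are pairwise distinct. If the maximum in
\eqref{eq:max} is attained at $z$ by two indices, then $\psi$ is not
differentiable at $z$, so the point over $z$ is singular. Suppose instead that it
is attained only by $j$. Then the nearby regular points project into $U_j$, so
$f_j\ge0$ around $z$. Since $\ptl_\te f>0$ on the rectangle, we get $f_j(z)>0$,
and the point over $z$ is regular. Thus $S_0$ projects onto the set where the
maximum is attained at least twice. In particular $k\ge2$.

As $K$ is strictly convex, the covectors $d\psi_j(z_0)$ are the vertices of a
convex polygon, or of a segment if $k=2$. So the largest of the numbers
$d\psi_j(z_0)v$ is attained by a single index, except for $k$ directions $v$, in
each of which it is attained by exactly two consecutive indices $j,j+1$. Close to
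$z_0$, in a thin sector around such a direction, only $\psi_j$ and $\psi_{j+1}$
compete in \eqref{eq:max}. The set $\{\psi_j=\psi_{j+1}\}$ is a regular $C^2$
curve with tangent parallel to $\ga(\te_j)-\ga(\te_{j+1})$. The arcs of $S_0$ are
horizontal lifts of arcs of these curves, so they are $C^2$. This proves the
description of $S_0$.

On each side of $z_0$, the injective curve $\sg\mapsto z(\sg,\te^-(\sg))$ of the
$j$-th rectangle runs along one of the curves $\{\psi_j=\psi_{j\pm1}\}$. These
are transversal to the lines $\sg=\text{const}$, because a chord of $\ptl K$ is
not tangent to $\ptl K$ at its endpoints. This gives the regularity of $\te^-$,
and likewise that of $\te^+$.

Finally, let $\sg$ be the arc length of $c$. By \eqref{eq:chord}, $c'$ is
Lipschitz, and so is $f=2(\ga(\te)-\ga(\te^-))\times c'$. The denominator in
\eqref{eq:N} does not vanish for $\te^-\le\te\le\te^+$. Hence $N$ is locally
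Lipschitz on the regular set. Near a singular point it is a continuous selection
of $k$ Lipschitz functions of $z$, so it is Lipschitz there too. Therefore $S$ is
$C^{1,1}$.
\end{proof}

\begin{corollary}
\label{cor:vertical}
Let $S$ be as in Theorem~\ref{th:main}. Assume that $S$ is embedded, and that it
bounds a compact set with outer normal $N$ whose intersection with each vertical
line is connected. Then $S$ is a Pansu-Wulff shape.
\end{corollary}

\begin{proof}
A source is the highest point of the set on its vertical line, so $z$ is
injective on the set of sources. In case (ii) of Theorem~\ref{th:main} the set of
sources is a nonempty union of components of $S_0$, and so it contains a simple
closed curve. This curve is horizontal and projects to a Jordan curve, which
cannot enclose zero area.
\end{proof}

\begin{corollary}
\label{cor:C2}
Let $S$ be as in Theorem~\ref{th:main}. If $S$ is of class $C^2$, then it is a
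Pansu-Wulff shape.
\end{corollary}

\begin{proof}
Assume that all leaves are short. Near a singular point $\nu_h=G/|G|$, where
$G=\mp(\nabla u+iz)$ is now $C^1$. The differential $dG$ is not zero, since its
antisymmetric part is not. It vanishes on the directions \eqref{eq:mirror}, so
these are all parallel. Hence $k=2$ and $dG$ has rank one. It follows that
$\nu_h$ has opposite limits on the two sides of the singular curve.

Fix a circle of $\leaves$. By \eqref{eq:chord} we can parameterize it
periodically so that $c'=\ga(\te^+)-\ga(\te^-)$. The curves
$z^\pm=c+\ga(\te^\pm)$ are regular and are projections of closed horizontal
curves. By \eqref{eq:mirror} they are tangent to $\eta(\te^\pm)$, where
$\eta(\te)=\ga(\te)-\ga(\te+\pi)$. Therefore
\begin{equation}
\label{eq:system}
(\te^\pm)'\;\ga'(\te^\pm)\times\eta(\te^\pm)
=-\big(\ga(\te^+)-\ga(\te^-)\big)\times\eta(\te^\pm).
\end{equation}
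Note that $\ga'\times\eta\ne0$. Let $s^\pm$ be the arc-length parameters of the
points $\ga(\te^\pm)$, and let $\ell$ be the length of $\ptl K$. In the variables
$s^\pm$, \eqref{eq:system} is an autonomous system with $C^1$ coefficients. Each
right side vanishes if and only if $\te^+-\te^-=\pi$. If this happens at some
time, the solution is constant. Then $c'$ is a nonzero constant, which is
impossible as $c$ is closed.

So $(s^-)'$ never vanishes, and $s^-$ changes by $n\ell$, $n\ne0$, along the
circle. As a function of $s^-$, the difference $\beta=s^+-s^-$ is an
$n\ell$-periodic solution of an $\ell$-periodic scalar equation. By uniqueness,
$\beta(\cdot+\ell)-\beta$ either vanishes identically or has a strict sign, and
the latter contradicts periodicity. Hence $dz^-/ds^-$ is $\ell$-periodic. Since
$z^-$ closes after $n$ periods, it closes after one. The curve $\eta$
parameterizes the boundary of the convex body $K-K$, so in one period the tangent
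of $z^-$ makes exactly one turn, monotonically. Thus $z^-$ is a convex curve
traversed $|n|$ times. It encloses nonzero area, a contradiction.
\end{proof}

\section{The lattice equation of constant mean curvature tori}
\label{sc:lattice}

From now on $K=D$, so that $\ga(\te)=e^{i\te}$. We consider moving polygons with
vertices $P_j(\sg)\in\cc$, for $j\in\zz$ and $\sg\in\rr$, and unit edges
$e_j=P_{j+1}-P_j$, such that
\begin{equation}
\label{eq:polygon}
P_j'=(1-iV_j)\,e_j=(1+iV_j)\,e_{j-1}
\end{equation}
for some real functions $V_j$. The turning angle at $P_j$ is $2\arctan V_j$, and
\begin{equation}
\label{eq:edges}
e_j'=i(V_j+V_{j+1})\,e_j,\qquad P_{j+1}-P_{j-1}=\frac{2P_j'}{1+V_j^2}.
\end{equation}
Differentiating the turning angle we obtain
\begin{equation}
\label{eq:mkdv}
2V_j'=(1+V_j^2)(V_{j+1}-V_{j-1}).
\end{equation}
Conversely, given a solution of \eqref{eq:mkdv}, we find $e_0$ from
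\eqref{eq:edges}, the other edges from the turning angles, and $P_0$ by
integration. This gives a solution of \eqref{eq:polygon}, unique up to an
orientation-preserving motion of the plane. Equation \eqref{eq:mkdv} goes back to
Hirota \cite{Hirota}. Its relation with motions of polygons is well known, see
\cite{DS,HK}.

\begin{proposition}
\label{prop:lattice}
Every solution of \eqref{eq:polygon} determines, up to a vertical translation, an
immersed plane of class $C^{1,1}$ with constant mean curvature $1$, which is
critical in the two-sided sense. Its singular set consists of horizontal lifts
$\Ga_j$ of the curves $P_j$ with $j$ even. The centers of its leaves are the
points $P_j(\sg)$ with $j$ odd.

Conversely, the universal cover of any immersed $C^1$ torus with constant mean
curvature $1$ is obtained in this way, from a solution $V_j(\sg)$ of
\eqref{eq:mkdv} invariant under two independent translations of $(j,\sg)$.
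\end{proposition}

\begin{proof}
By \eqref{eq:mkdv} all the curves $P_j$ are smooth. For $j$ odd, let $j^-$ and
$j^+$ be the two neighbors of $j$, with $j^-\equiv0$ and $j^+\equiv2$ modulo $4$.
Write $P_{j^\pm}=P_j+e^{i\te^\pm}$ with $0<\te^+-\te^-<2\pi$.

Suppose that one of the curves $P_{j^\pm}$ has already been lifted. We lift the
arcs $P_j(\sg)+e^{i\te}$, $\te^-\le\te\le\te^+$, so that the corresponding
endpoints lie on that lift. This is a family of helices with $c=P_j$, whose
function $f$ vanishes at one end. By \eqref{eq:edges}, $c'$ is a nonzero multiple
of $e^{i\te^+}-e^{i\te^-}$. So by \eqref{eq:f}, $f$ vanishes at the other end as
well, has no zeros in between, and $\ptl_\te f\ne0$ at both ends. We obtain a
smooth immersed closed strip whose two boundary curves are horizontal. We give it
the unit normal with $\nu_h=e^{i\te}$. By \eqref{eq:N}, reversing $\sg$ if $f<0$,
this normal equals $T$ along $\Ga_{j^-}$ and $-T$ along $\Ga_{j^+}$. Starting
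from a lift $\Ga_0$ of $P_0$, we construct all the strips by induction.

Let $j$ be even. Along $\Ga_j$ the horizontal normals of the two adjacent strips
are $e_{j-1}$ and $-e_j$. By \eqref{eq:polygon},
$P_j'\times Z=\escpr{P_j',\nu_h}$ equals $1$ for the first strip and $-1$ for the
second. Either the leaves of both strips start on $\Ga_j$, or the leaves of both
end on it. So the strips project to opposite sides of $P_j$. They have the same
normal along $\Ga_j$, and hence their union is locally the graph of a $C^{1,1}$
function $u$.

The open strips are smooth and have mean curvature $1$, so they are critical by
the first variation formula \cite{RR}. Near $\Ga_j$, the planar field $\nu_h$
satisfies $\divv\nu_h=1$ on each side of $P_j$, by \eqref{eq:Psi}. Its jump
$e_{j-1}+e_j$ is tangent to $P_j$, so the equation holds across $P_j$ in the
sense of distributions. The flow of a smooth field with small support deforms the
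graph of $u$ into graphs of functions $u_s$, with $(s,z)\mapsto u_s(z)$ of class
$C^{1,1}$. The quotients $(\nabla u_s-\nabla u)/s$ are bounded and converge
weakly to $\nabla\phi$, where $\phi=\ptl_su_s|_{s=0}$ is Lipschitz and has
compact support. As the singular set has measure zero, dominated convergence
shows that the derivative of area minus volume exists and equals
$\mp\int(\escpr{\nu_h,\nabla\phi}+\phi)=0$.

Conversely, let $S$ be a torus. By Theorem~\ref{th:main} its singular set has no
vertices. So $S$ is a cyclic chain of annuli separated by singular circles, and
its universal cover is a chain of strips. Following the leaves from one singular
curve to the next, we obtain a one-parameter family of broken curves. Let
$P_j(\sg)$ be, alternately, the projections of their corners and the centers of
their arcs, where $P_0$ corresponds to a source. By Lemmas~\ref{lem:leaves}
and~\ref{lem:short}, the $P_j$ are regular $C^1$ curves, $|e_j|=1$, and $P_j'$ is
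parallel to $e_{j-1}+e_j\ne0$. Hence
\[
0\ne\escpr{P_j',e_{j-1}}=\escpr{P_j',e_j}=\escpr{P_{j+1}',e_j}.
\]
This quantity does not depend on $j$, and we choose $\sg$ so that it equals $1$.
Then \eqref{eq:polygon} holds. The deck transformations preserve this
normalization, so they act on $(j,\sg)$ by translations.
\end{proof}

\section{Tori with constant mean curvature exist}
\label{sc:tori}

\begin{theorem}
\label{th:tori}
In the sub-Riemannian Heisenberg group $\hh^1$ there are infinitely many pairwise
non-congruent immersed tori of class $C^{1,1}$ with constant mean curvature $1$.
They are critical in the two-sided sense, and they are smooth away from finitely
many closed singular curves.
\end{theorem}

The proof rests on Lemmas~\ref{lem:limit}, \ref{lem:wave}
and~\ref{lem:periods}, for which we need some notation. Given real parameters
$\eps,\la,\mu,d$, we define two polynomials in $(q,p)$ by
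\[
m=q^2-\la+\eps dp-\tfrac14\eps^2p^2,\qquad I=p^2+m^2-2\mu q,
\]
and we consider the system
\begin{equation}
\label{eq:slow}
\dot q=\tfrac12I_p,\qquad\dot p=-\tfrac12I_q,\qquad I=1.
\end{equation}
The dot is the derivative with respect to a variable $\tau$. For $\eps=\mu=0$ and
$|\la|<1$, the set $\{I=1\}$ is a single closed curve without critical points of
$I$. It persists for small $\mu$, and then for small $\eps$ when $d$ stays
bounded. We get a periodic solution of \eqref{eq:slow} with $q(0)=0<p(0)$. This
solution and its period $L$ depend analytically on the four parameters. We write
$\oint$ for the integral in $\tau$ over a period, and we put
\[
M=\oint m,\qquad\Theta_1=\oint2q.
\]
When $\eps=0$ we have $\dot q=p$ and $\dot p=\mu-2mq$. This is the classical
equation for an elastic curve under pressure, with curvature $2q$. In this case
$\zeta=m+ip$ satisfies
\begin{equation}
\label{eq:zeta}
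\dot\zeta=-2iq\zeta+i\mu,\qquad|\zeta|^2=1+2\mu q.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:tori}]
Take $(\la_0,\mu_0)$ as in Lemma~\ref{lem:limit}. Let $\Theta^*\in2\pi\qq$ be the
corresponding value of $\Theta_1$, and let $d_0=-1/(6\mu_0)$. For parameters near
$(0,\la_0,\mu_0,d_0)$ with $\eps>0$, Lemma~\ref{lem:wave} and
Proposition~\ref{prop:lattice} provide an immersed plane with constant mean
curvature $1$. The shifts
\begin{equation}
\label{eq:shifts}
(j,\sg)\mapsto(j,\sg+L/\eps),\qquad(j,\sg)\mapsto(j+4,\sg-2s),
\end{equation}
with $s$ as in Lemma~\ref{lem:wave}, generate a free, properly discontinuous and
cocompact action of $\zz^2$ on this plane. By Lemma~\ref{lem:periods} the
immersion is equivariant, and the two shifts act on $\hh^1$ by
$(z,t)\mapsto(e^{i\Theta_k}z,t+b_k)$, $k=1,2$.

The map $(\eps^2b_1,\ \Theta_1-\Theta^*,\ b_2/\eps)$ extends analytically to
$\eps=0$, where it equals
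\[
\Big(-\frac M\mu,\ \Theta_1-\Theta^*,\ 8d+\frac4{3\mu}\Big).
\]
At $\eps=0$ the first two components do not depend on $d$. So by
Lemma~\ref{lem:limit}, $(\la_0,\mu_0,d_0)$ is a nondegenerate zero. The implicit
function theorem gives $\la,\mu,d$, as analytic functions of $\eps$, such that
$b_1=b_2=0$ and $\Theta_1=\Theta^*$ for all small $\eps>0$.

Along this curve $\Theta_2=-\tfrac43\mu_0\eps^3+O(\eps^4)$. Hence
$\Theta_2\in2\pi\qq$ for a sequence of positive values of $\eps$ tending to $0$.
For these values both shifts act on $\hh^1$ as rotations of finite order. The
immersion is then invariant under a subgroup of finite index of $\zz^2$, and it
descends to a torus. By Lemma~\ref{lem:periods}, the diameters of the projections
of these tori to $\cc$ tend to infinity. So infinitely many of them are pairwise
non-congruent.
\end{proof}

\begin{lemma}
\label{lem:limit}
Let $\eps=0$. There is a point $(\la_0,\mu_0)$, with $\mu_0>0$, at which $M=0$,
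$\Theta_1\in2\pi\qq\cap(0,2\pi)$, and the Jacobian of $(M,\Theta_1)$ with respect
to $(\la,\mu)$ is not zero.
\end{lemma}

\begin{proof}
For $\mu=0$ we have $|\zeta|=1$ and $m\ge-\la>-1$. So $\zeta=e^{-i\vartheta}$,
where $\vartheta$ is periodic with values in $(-\pi,\pi)$, $\dot\vartheta=2q$ and
$q^2=\la+\cos\vartheta$. The substitution $\sin(\vartheta/2)=k\sin\chi$, with
$k^2=(1+\la)/2$, gives
\[
M=2\sqrt2\int_0^{\pi/2}\Big(2\Delta-\frac1\Delta\Big)\,d\chi,\qquad
\Delta=(1-k^2\sin^2\chi)^{1/2}.
\]
This function of $k^2$ has negative derivative, is positive at $0$, and tends to
$-\infty$ as $k^2\to1$. So $M(\cdot,0)$ has a simple zero $\la_*$, which
corresponds to Euler's figure eight. Near $(\la_*,0)$ the set $\{M=0\}$ is an
analytic curve $\la=\la(\mu)$.

We expand $\Theta_1$ along this curve. By \eqref{eq:zeta}, the derivative of
$\arg\zeta$ is $-2q+\mu m/(1+2\mu q)$. For small $\mu$ the curve $\zeta$ does not
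wind around the origin, so
\[
\Theta_1=\mu\oint\frac m{1+2\mu q}
=\mu M-2\mu^2\oint mq+4\mu^3\oint mq^2+O(\mu^4).
\]
Integrating $\dot p=\mu-2mq$ we get $2\oint mq=\mu L$. At $(\la_*,0)$ we have
\[
\oint p^2=-\oint q\dot p=2\oint mq^2,\qquad
\oint m^2=\oint mq^2-\la_*M=\oint mq^2,
\]
and so $L=\oint(p^2+m^2)=3\oint mq^2$. Therefore
\[
\Theta_1=\tfrac13L\mu^3+O(\mu^4)
\]
along the curve. For small $\mu>0$ this analytic function is small and positive,
and it has positive derivative. Any such $\mu_0$ with $\Theta_1\in2\pi\qq$,
together with $\la_0=\la(\mu_0)$, has the required properties.
\end{proof}

The travelling waves are obtained from an invariant biquadratic curve, following
the idea of Quispel, Roberts and Thompson \cite{QRT}.

\begin{lemma}
\label{lem:wave}
For small $\eps>0$ put
\begin{equation}
\label{eq:vw}
v=\eps(q+d)-\tfrac12\eps^2p,\qquad w=\eps(q-d)+\tfrac12\eps^2p,
\end{equation}
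where $(q,p)$ is evaluated at $\tau=\eps\sg$. There is an analytic function $s$
of the parameters, equal to $2$ at $\eps=0$, such that
\[
V_{2k}(\sg)=v(\sg+ks),\qquad V_{2k+1}(\sg)=w(\sg+ks),\qquad k\in\zz,
\]
is a solution of \eqref{eq:mkdv}.
\end{lemma}

\begin{proof}
We regard \eqref{eq:vw} as a change of coordinates in the plane. It transforms
$\eps^4I$ into
\[
B(v,w)=(w-v+2\eps d)^2+\big(vw+\eps^2(d^2-\la)\big)^2-\eps^3\mu\,(v+w),
\]
and we have
\[
B_w=\eps^2I_p+\tfrac12\eps^3I_q,\qquad B_v=-\eps^2I_p+\tfrac12\eps^3I_q.
\]
In the variable $\sg$, system \eqref{eq:slow} becomes $v'=\tfrac12B_w$,
$w'=-\tfrac12B_v$.

The polynomial $B$ is quadratic in $w$ with leading coefficient $1+v^2$, and
quadratic in $v$ with leading coefficient $1+w^2$. So the involutions
\[
\iota_0(v,w)=\Big(v,\ w-\frac{B_w}{1+v^2}\Big),\qquad
\iota_1(v,w)=\Big(v-\frac{B_v}{1+w^2},\ w\Big)
\]
preserve $B$. They have Jacobian $-1$, and hence they reverse the flow. In the
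coordinates $q=(v+w)/(2\eps)$ and $p=(w-v+2\eps d)/\eps^2$, both extend
analytically to $\eps=0$, where they equal $(q,p)\mapsto(q,-p)$. This reflection
preserves the limit orbit. Therefore $\iota_0$ and $\iota_1$ preserve our
periodic orbit for small $\eps$.

The composition $\iota_0\iota_1$ commutes with the flow. So it acts on the orbit
as a translation of $\tau$, by an amount which is analytic in the parameters and
vanishes at $\eps=0$. We write this amount as $\eps s$. The first component of
$\iota_0\iota_1$ and the second component of its inverse $\iota_1\iota_0$ give
\[
v(\sg+s)-v(\sg)=\frac{2w'(\sg)}{1+w(\sg)^2},\qquad
w(\sg)-w(\sg-s)=\frac{2v'(\sg)}{1+v(\sg)^2}.
\]
These are the equations \eqref{eq:mkdv}. Dividing the first one by $\eps^2$ and
letting $\eps\to0$ with $\tau$ fixed, we get $sp=2p$. So $s=2$ at $\eps=0$.
\end{proof}

\begin{lemma}
\label{lem:periods}
Let $(\la_0,\mu_0)$ be as in Lemma~\ref{lem:limit} and let $d_0\in\rr$. For
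parameters near $(0,\la_0,\mu_0,d_0)$ with $\eps>0$, the polygon associated to
the solution in Lemma~\ref{lem:wave} can be placed so that the shifts
\eqref{eq:shifts} act on the immersed plane by
$(z,t)\mapsto(e^{i\Theta_k}z,t+b_k)$, $k=1,2$. The functions $\eps^2b_1$,
$b_2/\eps$ and $\Theta_2/\eps^3$ extend analytically to $\eps=0$, where
\[
\eps^2b_1=-\frac M\mu,\qquad\frac{b_2}\eps=8d+\frac4{3\mu},\qquad
\frac{\Theta_2}{\eps^3}=-\frac{4\mu}3.
\]
Moreover, the diameter of the curve $P_0$ tends to infinity as $\eps\to0$.
\end{lemma}

\begin{proof}
The shifts preserve the functions $V_j$, so they act on the polygon by two
commuting orientation-preserving motions. By \eqref{eq:edges} we have
$\dot e_0=2iq\,e_0$, so the angle of the first motion is $\Theta_1\notin2\pi\zz$.
We place its only fixed point at the origin, and we take $e_0(0)=1$. The second
motion also fixes the origin. Since $V_j=O(\eps)$, it is a rotation by an angle
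$\Theta_2=O(\eps)$. Rotations about the $t$-axis preserve $\omega$, and the
polygon determines the surface up to a vertical translation. So the shifts act as
stated. Furthermore, $b_k=-\int z\times dz$ along any piecewise horizontal path
in the surface from a point to its image under the $k$-th shift.

\emph{The first period.} The curve $Q(\tau)=\eps P_0(\tau/\eps)$ is determined by
\[
\dot Q=(1-iv)\,e_0,\qquad Q(L)=e^{i\Theta_1}Q(0).
\]
Hence it is analytic in the parameters up to $\eps=0$. By \eqref{eq:zeta}, at
$\eps=0$ we have $Q=\zeta e_0/(i\mu)$, and so
\begin{equation}
\label{eq:Q}
Q\times\dot Q=\frac m\mu,\qquad|Q|^2=\frac{1+2\mu q}{\mu^2}.
\end{equation}
As $\eps^2b_1=-\oint Q\times\dot Q$, the assertion on $b_1$ follows. So does the
one on the diameter, since $Q$ is not constant at $\eps=0$.

\emph{The second period.} Fix $\tau$ and let $\sg=\tau/\eps$. We go from
$\Ga_0(\sg)$ to $\Ga_2(\sg)$ and on to $\Ga_4(\sg)$ along two leaves, and then
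back along $\Ga_4$ to $\Ga_4(\sg-2s)$. The projection of this path ends at
$e^{i\Theta_2}P_0(\sg)$. We close it with the segment to $P_0(\sg)$, and we call
$A(\tau)$ the signed area of the resulting loop. The integral of $z\times dz$ on
the segment is $-|P_0(\sg)|^2\sin\Theta_2$. Therefore
\begin{equation}
\label{eq:b2}
\frac{b_2}\eps+|Q(\tau)|^2\,\frac{\sin\Theta_2}{\eps^3}=-\frac{2A(\tau)}\eps
\qquad\text{for all }\tau.
\end{equation}
Up to a rigid motion, the loop is determined by $V_0,\dots,V_5$ on
$[\sg-2s,\sg]$. So $A(\tau)$ is analytic in the parameters up to $\eps=0$. We
claim that
\begin{equation}
\label{eq:A}
A(\tau)=\eps\big(\tfrac43q(\tau)-4d\big)+O(\eps^2).
\end{equation}

With an error $O(\eps^2)$, we may replace the $V_j$ by the constants
$\bar v=\eps(q(\tau)+d)$ for $j$ even and $\bar w=\eps(q(\tau)-d)$ for $j$ odd.
These constants also solve \eqref{eq:mkdv}. The first circular arc is then
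traversed counterclockwise through the angle $\pi+2\arctan\bar w$, and the second
one clockwise through the angle $\pi-2\arctan\bar w$. The signed areas between
these arcs and their chords are, up to $O(\eps^3)$, $\tfrac\pi2+2\bar w$ and
$-\tfrac\pi2+2\bar w$. Together they contribute $4\eps(q-d)$.

By \eqref{eq:edges}, the polygon with constant $V_j$ moves rigidly, with angular
velocity $\bar v+\bar w=2\eps q$. Its even vertices have speed
$(1+\bar v^2)^{1/2}$, and they travel along one circle, or line, of curvature
$\kappa=2\eps q+O(\eps^3)$. The rest of the loop goes forward along two
consecutive chords of this circle, each of length $2+O(\eps^2)$. It returns along
an arc of the circle of length $4+O(\eps)$, followed by a segment of length
$O(\eps)$. Its signed area is
\[
-2\cdot\frac{2^3\kappa}{12}+O(\eps^2)=-\frac83\,\eps q+O(\eps^2).
\]
Adding the two contributions we obtain \eqref{eq:A}.

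Now we evaluate \eqref{eq:b2} at two values of $\tau$ at which $q$ takes
different values for $\eps=0$. By \eqref{eq:Q}, this is a linear system for
$b_2/\eps$ and $\eps^{-3}\sin\Theta_2$ which remains invertible at $\eps=0$. So
both quantities extend analytically, and at $\eps=0$ they satisfy
\[
\frac{b_2}\eps+\frac{1+2\mu q}{\mu^2}\,\frac{\sin\Theta_2}{\eps^3}
=8d-\frac83\,q.
\]
Since $q$ is not constant, we get $\eps^{-3}\sin\Theta_2=-4\mu/3$ and
$b_2/\eps=8d+4/(3\mu)$ at $\eps=0$. As $\Theta_2=O(\eps)$, the assertion on
$\Theta_2$ follows.
\end{proof}

\begin{remark}
By Corollary~\ref{cor:C2}, none of the tori in Theorem~\ref{th:tori} is of class
$C^2$. Thus the regularity in Theorem~\ref{th:main} cannot be improved to $C^2$,
and the $C^2$ hypothesis in \cite[Theorem~6.10]{RR} cannot be weakened to
$C^{1,1}$.
\end{remark}

\end{document}
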